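\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\VCat}{\mathcal V\text{--Cat}}
\newcommand{\ot}{\otimes}
\newcommand{\od}{\otimes^{(1)}}

\begin{document}

\title{Enrichment over Iterated Monoidal Categories\\ by Products of Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forcey proved that the categories enriched over a $k$--fold monoidal category $\V$ form a $(k-1)$--fold monoidal 2--category. We give a short, self-contained proof. A 2--functor into $\VCat$ with prescribed object sets is a many-sorted algebra in $\V$, whose operations are the compositions, the identities, the enriched functors and the enriched natural transformations. A product of two such algebras satisfies the equations that both factors satisfy, and the associators and interchanges of $\V$ are homomorphisms. Applied to the coordinate projections, these two facts produce the whole structure on $\VCat$, in all dimensions at once.
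\end{abstract}

\section{Introduction}

Degrees of commutativity in category theory run parallel to degrees of looping in topology. Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV} introduced $k$--fold monoidal categories and showed that their nerves group complete to $k$--fold loop spaces. Enrichment behaves like a delooping on this scale. Categories enriched over a symmetric base have a symmetric tensor product \cite{EK}, while over a braided base the product is in general only monoidal \cite{JS}. Forcey \cite{F1,F2} established the general statement: if $\V$ is $k$--fold monoidal, then $\VCat$ is a $(k-1)$--fold monoidal 2--category.

Two approaches to this theorem are known to us. Forcey's own is a direct verification, with a diagram in $\V$ for each of the principal enriched axioms. The other is change of base. A lax monoidal functor induces a 2--functor between 2--categories of enriched categories \cite{EK,Cr}, and each of $\ot_2,\dots,\ot_k$ is lax monoidal with respect to $\ot_1$. One shows that $\V\mapsto\VCat$ is itself a lax monoidal 2--functor, and transports the products along it. Basile, Lejay and Morand \cite[\S4]{BLM} carry this out for two products, over a more general kind of base.

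The second approach is quick to describe, but it rests on a long list of verifications. Change of base must be checked on enriched categories, functors and transformations, and on their composites. Monoidal transformations must be shown to induce 2--natural ones, compatibly with composition. The external product $\VCat\times\mathcal W\text{--Cat}\to(\V\times\mathcal W)\text{--Cat}$ must be shown to be 2--functorial, natural and associative, and for $k\ge3$ symmetric. Only then can the structure be transported.

The present paper replaces these verifications by one induction and one calculation, the two parts of Lemma~\ref{products}. The saving comes from treating enriched functors and enriched natural transformations as \emph{operations}, on the same footing as composition. An entire 2--functor into $\VCat$ is then a single algebra, and a 2--natural transformation that fixes objects is a homomorphism. The proof needs no coherence theorem, no pseudomonoids and no change of base. The only result we quote is that $\VCat$ is a 2--category, which is needed to state the theorem.

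The theorem and the structure it describes are Forcey's, and both of our lemmas have antecedents. Lemma~\ref{dictionary} is an elementary counterpart of the adjunction of Fujii and Lack \cite{FL}, who classify 2--functors into 2--categories of enriched categories by means of virtual double categories. Lemma~\ref{products} is a case of the familiar principle that lax monoidal functors preserve algebras for non-symmetric coloured operads (see \cite{Le}); for monoids, compare \cite[Chapter~6]{AM}. What we contribute is the proof obtained by combining the two and applying them to the coordinate projections.

Section~2 reviews enrichment in equational form. Section~3 recalls $k$--fold monoidal categories and proves the lemma on products. Section~4 proves the theorem, and Section~5 iterates it.

\section{Review of Categories Enriched over a Monoidal Category}

We follow the conventions of \cite{F1}, in which units are strict and associativity need not be.

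\begin{definition}
A \emph{monoidal category} is a category $\V$ with a functor $\ot:\V\times\V\to\V$, a strict two-sided unit $I$, and a natural isomorphism $\alpha:(X\ot Y)\ot Z\to X\ot(Y\ot Z)$ satisfying the pentagon axiom.
\end{definition}

As usual, strictness of the unit includes the triangle axiom $\alpha_{XIY}=1$. Our constructions use only the case $\alpha_{III}=1$. This already follows from the pentagon, which gives $\alpha_{III}^2=\alpha_{III}^3$.

\begin{definition}
A \emph{signature} is a collection of sorts and of operation symbols. Each symbol has an ordered list of zero, one or two input sorts, and one output sort. An \emph{algebra} $X$ in $\V$ assigns an object $X_s$ to each sort $s$, and to each symbol $\omega$ a morphism
\[
\omega_X:I\to X_t,\qquad \omega_X:X_s\to X_t\qquad\text{or}\qquad \omega_X:X_s\ot X_{s'}\to X_t,
\]
according to its sorts. A \emph{homomorphism} $h:X\to Y$ is a family $h_s:X_s\to Y_s$ for which $h\circ\omega_X$ equals $\omega_Y$, $\omega_Y\circ h$ or $\omega_Y\circ(h\ot h)$ respectively.
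\end{definition}

Terms are built from variables and symbols, respecting sorts, with no variable repeated. A term $u$ has a value $u_X$ in each algebra $X$. A variable has an identity morphism as its value, a nullary symbol $\omega$ has value $\omega_X$, and
\[
\omega(u)_X=\omega_X\circ u_X,\qquad \omega(u,v)_X=\omega_X\circ(u_X\ot v_X).
\]
Since $I$ is strict, the domain of $u_X$ is the tensor product of the objects belonging to the variables of $u$, bracketed as those variables are in $u$.

By an \emph{equation} $u=v$ we mean a pair of terms with the same output sort and the same variables in the same order, at most three in number. If the bracketings agree, $X$ \emph{satisfies} the equation when $u_X=v_X$. Otherwise we may take $u$ to be bracketed $(xy)z$ and $v$ to be bracketed $x(yz)$, and $X$ satisfies the equation when $u_X=v_X\circ\alpha$.

The commutative diagrams that define enriched categories are all equations in this sense. We write $x\cdot y$ for the term $M(x,y)$.

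\begin{definition}
A \emph{$\V$--category} $\A$ has a set $|\A|$ of objects, hom--objects $\A(a,b)$, and morphisms $M:\A(b,c)\ot\A(a,b)\to\A(a,c)$ and $e_a:I\to\A(a,a)$, satisfying
\begin{equation}\label{cat}
(x\cdot y)\cdot z=x\cdot(y\cdot z),\qquad e_b\cdot x=x,\qquad x\cdot e_a=x.
\end{equation}
A \emph{$\V$--functor} $T:\A\to\B$ is a function $a\mapsto Ta$ together with morphisms $T:\A(a,b)\to\B(Ta,Tb)$, satisfying
\begin{equation}\label{fun}
T(x\cdot y)=T(x)\cdot T(y),\qquad T(e_a)=e_{Ta}.
\end{equation}
A \emph{$\V$--natural transformation} $\tau:T\Rightarrow S$ is a family $\tau_a:I\to\B(Ta,Sa)$ satisfying
\begin{equation}\label{nat}
\tau_b\cdot T(x)=S(x)\cdot\tau_a.
\end{equation}
\end{definition}

These form a 2--category $\VCat$ \cite[\S1.2]{Ke}. On objects, $\V$--functors compose as functions. The remaining composites, identities and whiskerings are given by
\begin{gather}
(QT)(x)=Q(T(x)),\qquad 1_{\A}(x)=x,\label{one}\\
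(\sigma\circ\tau)_a=\sigma_a\cdot\tau_a,\qquad (1_T)_a=e_{Ta},\qquad (Q\tau)_a=Q(\tau_a),\qquad (\tau R)_c=\tau_{Rc}.\label{two}
\end{gather}

Now let $\K$ be any 2--category, and let $O$ be a functor from its underlying category to sets. Write $Ta$ for $(OT)(a)$. The pair $(\K,O)$ determines a signature with one sort $(A;a,b)$ for each object $A$ of $\K$ and each $a,b\in OA$. Its symbols are as follows.
\[
\begin{array}{ll}
M:(A;b,c),(A;a,b)\to(A;a,c) & \text{for each object }A,\\[2pt]
e_a:{}\to(A;a,a) & \text{for each object }A,\\[2pt]
T:(A;a,b)\to(B;Ta,Tb) & \text{for each 1--cell }T:A\to B,\\[2pt]
\tau_a:{}\to(B;Ta,Sa) & \text{for each 2--cell }\tau:T\Rightarrow S:A\to B.
\end{array}
\]
Here $a,b,c$ range over $OA$. We read \eqref{cat}--\eqref{two} as equations in this signature, the composites and identities on the left of \eqref{one} and \eqref{two} being those of $\K$. The signature may be large, which is harmless because it serves only to index families.

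\begin{lemma}\label{dictionary}
The algebras satisfying \eqref{cat}--\eqref{two} are exactly the 2--functors $\K\to\VCat$ whose object sets and object functions are given by $O$. The homomorphisms between them are exactly the 2--natural transformations whose components are the identity on objects.
\end{lemma}

\begin{proof}
Equations \eqref{cat}, \eqref{fun} and \eqref{nat} say that the objects, 1--cells and 2--cells of $\K$ are sent to $\V$--categories, $\V$--functors and $\V$--natural transformations. Equations \eqref{one} and \eqref{two} say that composites, identities and whiskerings are preserved.

Let $h$ be a family of morphisms between the hom--objects of two such 2--functors $F$ and $G$. It commutes with $M$ and $e_a$ precisely when each $h_A:FA\to GA$ is a $\V$--functor. It commutes with $T$ precisely when $h_B\,F(T)=G(T)\,h_A$, and with all $\tau_a$ precisely when $h_B\,F(\tau)=G(\tau)\,h_A$. These are the conditions for 2--naturality.
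\end{proof}

\section{$k$--fold Monoidal Categories}

The following is the definition of \cite{BFSV}, with associators as in \cite{F1}.

\begin{definition}\label{kfold}
A \emph{$k$--fold monoidal category} is a category $\V$ with monoidal structures $(\ot_i,\alpha^i,I)$ for $1\le i\le k$, sharing the strict unit $I$, and with natural transformations
\[
\eta^{ij}_{ABCD}:(A\ot_jB)\ot_i(C\ot_jD)\to(A\ot_iC)\ot_j(B\ot_iD)\qquad(i<j),
\]
not necessarily invertible. For $i<j$, and in (e) for $i<j<l$, we require
\begin{enumerate}
\item[(a)] $\eta^{ij}_{ABII}=\eta^{ij}_{IIAB}=1$;
\item[(b)] $\eta^{ij}_{AIBI}=\eta^{ij}_{IAIB}=1$;
\item[(c)] $(\alpha^i\ot_j\alpha^i)\circ\eta^{ij}\circ(\eta^{ij}\ot_i1)=\eta^{ij}\circ(1\ot_i\eta^{ij})\circ\alpha^i$;
\item[(d)] $\alpha^j\circ(\eta^{ij}\ot_j1)\circ\eta^{ij}=(1\ot_j\eta^{ij})\circ\eta^{ij}\circ(\alpha^j\ot_i\alpha^j)$;
\item[(e)] $\eta^{jl}\circ(\eta^{il}\ot_j\eta^{il})\circ\eta^{ij}=(\eta^{ij}\ot_l\eta^{ij})\circ\eta^{il}\circ(\eta^{jl}\ot_i\eta^{jl})$.
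\end{enumerate}
The components in (c), (d) and (e) are determined by their respective domains,
\begin{gather*}
((U\ot_jV)\ot_i(W\ot_jX))\ot_i(Y\ot_jZ),\\
((U\ot_jV)\ot_jW)\ot_i((X\ot_jY)\ot_jZ),\\
((A\ot_lA')\ot_j(B\ot_lB'))\ot_i((C\ot_lC')\ot_j(D\ot_lD')).
\end{gather*}
A \emph{$k$--fold monoidal 2--category} is defined in the same way, with 2--functors $\ot_i$ and 2--natural transformations $\alpha^i$ and $\eta^{ij}$. The axioms are still equalities.
\end{definition}

From now on $\V$ is $k$--fold monoidal with $k\ge2$. Algebras and enriched categories are always taken with respect to $\ot_1$. The other products of $\V$ are used to multiply them.

\begin{definition}\label{prod}
Let $X$ and $Y$ be algebras for the same signature, and let $2\le j\le k$. The algebra $X\ot_jY$ has $(X\ot_jY)_s=X_s\ot_jY_s$ and
\[
\omega_{X\ot_jY}=
\begin{cases}
\omega_X\ot_j\omega_Y&\text{if $\omega$ has at most one input,}\\
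(\omega_X\ot_j\omega_Y)\circ\eta^{1j}&\text{if $\omega$ has two inputs.}
\end{cases}
\]
\end{definition}

\begin{lemma}\label{products}
Let $X,Y,Z,W$ be algebras for the same signature, and let $2\le j\le k$.
\begin{enumerate}
\item[(i)] Every equation satisfied by $X$ and $Y$ is satisfied by $X\ot_jY$.
\item[(ii)] Taken sort by sort, $\alpha^j$ and $\eta^{ij}$ for $2\le i<j$ are homomorphisms
\begin{align*}
\alpha^j&:(X\ot_jY)\ot_jZ\to X\ot_j(Y\ot_jZ),\\
\eta^{ij}&:(X\ot_jY)\ot_i(Z\ot_jW)\to(X\ot_iZ)\ot_j(Y\ot_iW).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\eta=\eta^{1j}$. Put $\eta_u=1$ when $u$ is a variable or a nullary symbol, and put $\eta_{\omega(u)}=\eta_u$ and $\eta_{\omega(u,v)}=\eta\circ(\eta_u\ot_1\eta_v)$. We show by induction on $u$ that
\begin{equation}\label{key}
u_{X\ot_jY}=(u_X\ot_ju_Y)\circ\eta_u.
\end{equation}
The initial cases hold by definition, and the unary step is functoriality of $\ot_j$. For the binary step, naturality of $\eta$ gives
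\begin{align*}
\omega(u,v)_{X\ot_jY}
&=(\omega_X\ot_j\omega_Y)\circ\eta\circ\bigl((u_X\ot_ju_Y)\ot_1(v_X\ot_jv_Y)\bigr)\circ(\eta_u\ot_1\eta_v)\\
&=\bigl(\omega(u,v)_X\ot_j\omega(u,v)_Y\bigr)\circ\eta\circ(\eta_u\ot_1\eta_v).
\end{align*}

By (a), a subterm without variables contributes only identities to $\eta_u$. Hence $\eta_u$ depends only on the bracketed list of variables of $u$. If $u$ and $v$ have the same bracketing, the claim follows at once from \eqref{key}. Otherwise $u_X=v_X\circ\alpha^1$ and $u_Y=v_Y\circ\alpha^1$, and (c) gives
\begin{align*}
u_{X\ot_jY}&=(v_X\ot_jv_Y)\circ(\alpha^1\ot_j\alpha^1)\circ\eta\circ(\eta\ot_11)\\
&=(v_X\ot_jv_Y)\circ\eta\circ(1\ot_1\eta)\circ\alpha^1=v_{X\ot_jY}\circ\alpha^1.
\end{align*}

(ii) Let $\theta:F\to G$ be either $\alpha^j$ or $\eta^{ij}$, regarded as a natural transformation between functors $\V^n\to\V$, with $n=3$ or $4$. For a symbol $\omega$, let $\vec\omega$ be the list of its interpretations in the $n$ factors.

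If $\omega$ has at most one input, the source and target algebras interpret it as $F(\vec\omega)$ and $G(\vec\omega)$. Then $\theta$ commutes with it by naturality, using $\theta_{I\cdots I}=1$ in the nullary case.

If $\omega$ has two inputs, Definition~\ref{prod} gives the interpretations $F(\vec\omega)\circ\varphi$ and $G(\vec\omega)\circ\psi$, where
\[
\begin{array}{c|c|c}
\theta&\varphi&\psi\\ \hline
\rule{0pt}{12pt}\alpha^j&(\eta^{1j}\ot_j1)\circ\eta^{1j}&(1\ot_j\eta^{1j})\circ\eta^{1j}\\[3pt]
\eta^{ij}&(\eta^{1j}\ot_i\eta^{1j})\circ\eta^{1i}&(\eta^{1i}\ot_j\eta^{1i})\circ\eta^{1j}.
\end{array}
\]
The identity $\theta\circ\varphi=\psi\circ(\theta\ot_1\theta)$ is axiom (d) for the indices $(1,j)$ in the first row, and axiom (e) for $(1,i,j)$ in the second. With naturality of $\theta$ it yields
\[
\theta\circ F(\vec\omega)\circ\varphi=G(\vec\omega)\circ\theta\circ\varphi=G(\vec\omega)\circ\psi\circ(\theta\ot_1\theta).\qedhere
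\]
\end{proof}

\section{Categories Enriched over a $k$--fold Monoidal Category}

Let $\I$ be the $\V$--category with one object $0$, hom--object $I$, and $M=e_0=1_I$. So that $\I$ can be a strict unit, we choose cartesian products of sets with $\{0\}\times S=S=S\times\{0\}$. In every case $(a,b)$ denotes the element with projections $a$ and $b$.

\begin{theorem}[Forcey]\label{main}
If $\V$ is a $k$--fold monoidal category, then $\VCat$ is a $(k-1)$--fold monoidal 2--category with unit $\I$. Its products $\od_1,\dots,\od_{k-1}$ satisfy
\[
|\A\od_i\B|=|\A|\times|\B|,\qquad
(\A\od_i\B)\bigl((a,b),(a',b')\bigr)=\A(a,a')\ot_{i+1}\B(b,b').
\]
Its associators $\alpha^{(1)i}$ and interchanges $\eta^{(1)ij}$ rearrange tuples of objects, and are given on hom--objects by $\alpha^{i+1}$ and $\eta^{i+1,j+1}$.
\end{theorem}

Before the proof we display the structure in the two lowest cases.

\begin{example}
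For $k=2$ there is one product. Definition~\ref{prod} gives $\A\od_1\B$ the composition $(M\ot_2M)\circ\eta^{12}$ and the identities $e_a\ot_2e_b$. The same definition gives the product $T\ot_2S$ of two $\V$--functors on hom--objects, and the components $\tau_a\ot_2\sigma_b$ of a product of $\V$--natural transformations.
\end{example}

\begin{example}
For $k=3$ a second product is formed from $\ot_3$ and $\eta^{13}$. The interchange
\[
(\A\od_2\B)\od_1(\C\od_2\D)\to(\A\od_1\C)\od_2(\B\od_1\D)
\]
sends $((a,b),(c,d))$ to $((a,c),(b,d))$, and is $\eta^{23}$ on hom--objects.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\K=(\VCat)^n$ and $O(\A_1,\dots,\A_n)=|\A_1|\times\dots\times|\A_n|$. For $1\le r\le n$, let $P_r$ be the algebra that reads off the $r$th coordinate. It assigns $\A_r(a_r,b_r)$ to the sort $(\vec\A;\vec a,\vec b)$. It interprets the symbols $M$, $e_{\vec a}$, $\vec T$ and $\vec\tau_{\vec a}$ as the composition of $\A_r$, $e_{a_r}$, $T_r$ and $(\tau_r)_{a_r}$. Equations \eqref{cat}--\eqref{two} hold in $P_r$ because they hold in $\VCat$ and $\K$ composes coordinatewise. By Lemma~\ref{products}(i) they hold in every iterated product of the $P_r$. By Lemma~\ref{dictionary}, every such product is a 2--functor $(\VCat)^n\to\VCat$.

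\emph{Products.} With $n=2$, define $\od_i$ to be the 2--functor $P_1\ot_{i+1}P_2$.

\emph{Associators and interchanges.} Definition~\ref{prod} treats each symbol separately, so composing the 2--functors $\od_i$ amounts to iterating the product of algebras. Thus the 2--functors $(\A\od_i\B)\od_i\C$ and $\A\od_i(\B\od_i\C)$ are
\[
(P_1\ot_{i+1}P_2)\ot_{i+1}P_3\qquad\text{and}\qquad P_1\ot_{i+1}(P_2\ot_{i+1}P_3),
\]
once the objects $((a,b),c)$ and $(a,(b,c))$ are renamed $(a,b,c)$. Such a renaming is a 2--natural isomorphism that is the identity on hom--objects. By Lemmas~\ref{products}(ii) and~\ref{dictionary}, $\alpha^{i+1}$ therefore defines a 2--natural transformation $\alpha^{(1)i}$. It is invertible because $\alpha^{i+1}$ is. Likewise, for $i<j$ and $n=4$, the homomorphism
\[
\eta^{i+1,j+1}:(P_1\ot_{j+1}P_2)\ot_{i+1}(P_3\ot_{j+1}P_4)\to(P_1\ot_{i+1}P_3)\ot_{j+1}(P_2\ot_{i+1}P_4)
\]
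defines $\eta^{(1)ij}$. Here $((a,b),(c,d))$ in the source and $((a,c),(b,d))$ in the target are renamed $(a,b,c,d)$.

\emph{Unit.} The structure morphisms of $\I$, of its identity 1--cell and of its identity 2--cell are all $1_I$. Since $I$ is strict and (b) holds, Definition~\ref{prod} with $1_I$ as one factor returns the other factor. So $\I\od_i-$ and $-\od_i\I$ are identity 2--functors.

\emph{Axioms.} The pentagon, the triangle and (a)--(e) each assert that two $\V$--functors are equal. On objects, both sides perform the same rearrangement of a tuple. On hom--objects, the assertion is the same axiom for $\V$ with every index raised by one.
\end{proof}

\section{Categories Enriched over $\VCat$}

The theorem can be applied to its own conclusion. Put $\V\text{--}0\text{--Cat}=\V$. Let $\V\text{--}n\text{--Cat}$ be the 2--category of categories enriched over the underlying category of $\V\text{--}(n-1)\text{--Cat}$, with respect to its first product.

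\begin{corollary}
For $1\le n<k$, the 2--category $\V\text{--}n\text{--Cat}$ is $(k-n)$--fold monoidal.
\end{corollary}

\begin{proof}
Forgetting 2--cells turns an $m$--fold monoidal 2--category into an $m$--fold monoidal category. Now use Theorem~\ref{main} and induction on $n$.
\end{proof}

Forcey \cite{F3} goes on to supply $\V\text{--}n\text{--Cat}$ with higher cells, making it a $(k-n)$--fold monoidal strict $(n+1)$--category. That further theorem is not reproved here.

\end{document}
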